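\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\claim}[1]{\medskip\noindent{\it Claim #1.}~}

\begin{document}

\title{Boolean lattices: off-diagonal Ramsey numbers and chains.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{poset Ramsey number} $R(P,P')$ is the least $N$ for which every red/blue coloring of the Boolean lattice $Q_N$ has a red induced copy of $P$ or a blue induced copy of $P'$. We determine the second-order term of $R(P,Q_n)$ up to a factor $\log\log n$ for every fixed poset $P$. We also show that
$R(Q_m,Q_n)=n+mn/(\log n)^{1+o(1)}$
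uniformly for $2\le m\le c\log n/\log\log n$. The upper bounds follow from a nearly exponential bound on the number of chains in a set family with no induced copy of $P$.
\end{abstract}

\section{Introduction}

Off-diagonal Ramsey theory asks how large a host structure must be to force a small red object or a large blue one. We study this question for set systems ordered by inclusion.

The \emph{Boolean lattice} $Q_n$ consists of all subsets of an $n$-element set. A \emph{copy} of a poset $P$ in a set family is a subfamily whose inclusion order is isomorphic to $P$, so copies are always induced. The \emph{height} $h(P)$ is the size of a longest chain in $P$. We write $\Delta(P)$ for the largest number of elements covered by one element of $P$, with $\Delta(P)=1$ for an antichain. Logarithms are to base $2$.

Axenovich and Walzer \cite{AW} introduced the \textbf{\textit{poset Ramsey number}} $R(P,P')$, the least $N$ such that every red/blue coloring of $Q_N$ has a red copy of $P$ or a blue copy of $P'$. They proved that $R(Q_1,Q_n)=n+1$, that $R(Q_2,Q_n)\le 2n+2$, and that in general
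$$R(Q_m,Q_n)\le mn+m+n .$$
Lu and Thompson \cite{LT} and Axenovich and Winter \cite{AWdiag} lowered the coefficient of $n$, but it remained $(1-o(1))m$ for large $m$. For $m=3$ the bound of \cite{LT} is $\frac{37}{16}n+O(1)$. In the diagonal case, Gajdzica, Hodor, and Micek \cite{GHM} recently proved a lower bound of order $(n/\log n)^{3/2}$.

More is known for particular small posets. Gr\'osz, Methuku, and Tompkins \cite{GMT} showed that $R(Q_2,Q_n)=n+O(n/\log n)$. The same bound holds for complete multipartite posets \cite{W1} and for the N-shaped poset \cite{AWN}. Axenovich and Winter \cite{AWfix} proved the following dichotomy for fixed $P$. If some element of $P$ is comparable to two incomparable elements, then
\begin{equation}\label{AWlower}
R(P,Q_n)\ge n+\frac{n}{15\log n}
\end{equation}
for large $n$. Otherwise $R(P,Q_n)=n+O(1)$. It has been conjectured that $R(P,Q_n)=n+o(n)$ for every fixed $P$, see \cite{Wthesis}. Our main result finds the order of the $o(n)$ term, and its dependence on $m$ when $P=Q_m$, up to powers of $\log\log n$.

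\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following hold for large $n$.
\begin{enumerate}[label=(\roman*)]
\item If $|P|\,(\Delta(P)\log n)^{h(P)}\le n^{1/500}$, then
$$R(P,Q_n)\le n+C\,h(P)\,\frac{n\log\log n}{\log n}.$$
\item If $2\le m\le \frac{\log n}{2000\log\log n}$, then
$$\frac{c}{(\log m)^3}\cdot\frac{mn}{\log n}\ \le\ R(Q_m,Q_n)-n\ \le\ C\log\log n\cdot\frac{mn}{\log n}.$$
\item For every fixed poset $P$, either $R(P,Q_n)=n+O(1)$ or $R(P,Q_n)=n+n/(\log n)^{1+o(1)}$.
\end{enumerate}
\end{theorem}

In particular, $R(Q_m,Q_n)=(1+o(1))n$ whenever $m=o(\log n/\log\log n)$.

We use three lemmas. The first is known \cite{GMT,AWfix}. For the second, a \emph{hypergraph} is a nonempty finite family of sets with repetitions allowed. It is \emph{$\kappa$-spread} if every set $J$ lies in at most a $\kappa^{-|J|}$ fraction of its edges.

\begin{lemma}[Chain Lemma]\label{chain}
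Let $I$ and $Y$ be disjoint, $|I|=n$, and suppose that a red/blue coloring of $2^{I\cup Y}$ has no blue copy of $Q_n$. Then for every maximal chain $Y_0\subset\dots\subset Y_k$ in $2^Y$ there are $X_0\subseteq\dots\subseteq X_k\subseteq I$ such that every $X_i\cup Y_i$ is red.
\end{lemma}

\begin{lemma}[Overlap Lemma]\label{overlap}
There is an absolute constant $K$ such that the following holds for large $N$. Let $\cA$ and $\cB$ be $(K\log N)$-spread hypergraphs on $[N]$. If $\cA'\subseteq\cA$ and $\cB'\subseteq\cB$ each contain at least a $2^{-\alpha}$ fraction of the edges, then $|A\cap B|\le2\alpha$ for some $A\in\cA'$ and $B\in\cB'$.
\end{lemma}

\begin{lemma}[Schedule Lemma]\label{schedule}
Let $n$ be large and let $b\ge4$, $d\ge0$, $z$, $\ell$ be integers with $M=b^d\le n^{1/5}$, $n^{3/4}\le z\le n$, and $(b/2)^{\ell/2-2}\ge n^4$. There are sets $O_1,\dots,O_z\subseteq[M]$ of size $2^d$ such that every point of $[M]$ lies in at least $2^dz/(2M)$ of them, and there are no $\ell$ pairwise disjoint intervals of $[M]$ that are all met by the same $\ell$ sets $O_i$.
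\end{lemma}

\noindent The lemmas are proved in Section~\ref{definitions} and Theorem~\ref{main} is proved in Section~\ref{ramsey}.

The upper bounds rest on a counting result. An \emph{$M$-chain} in $\cF\subseteq2^{[N]}$ is a sequence $S_1\subseteq\dots\subseteq S_{M-1}$ of members of $\cF$. The full lattice has $M^N$ of them. The next theorem, proved in Section~\ref{counting}, shows that forbidding a copy of $P$ reduces the base from a power of $N$ to a power of $\log N$.

\begin{theorem}\label{count}
Let $N$ be large, let $P$ be a poset of height $h$ with $|P|(\Delta(P)\log N)^h\le N^{1/10}$, and let $2\le M\le N^{1/(20h)}$. A family $\cF\subseteq2^{[N]}$ with no copy of $P$ has at most $(\log N)^{3N}$ $M$-chains.
\end{theorem}

For the lower bound we construct a blocker, in the terminology of \cite{AWN}, on a small ground set. This is done in Section~\ref{blockers}.

\begin{theorem}\label{blocker}
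There is $c>0$ such that for large $n$ and $2000\le m\le\log n/\log\log n$ there are disjoint sets $Y,Z$ with
$$\frac{c\,mn}{(\log m)^3\log n}\le|Y|\le\frac{n}{\log\log n},\qquad |Z|\le \frac n4,$$
and a family $\cR\subseteq2^{Y\cup Z}$ with no copy of $Q_m$ that has the following property. For every inclusion preserving map $\phi:2^Z\to2^Y$, some set $X\cup\phi(X)$ belongs to $\cR$.
\end{theorem}

\section{Definitions and proofs of lemmas}\label{definitions}

For $a\in P$ let $\dn a=\{b\in P:b\le a\}$. The \emph{rank} of $a$ is the height of $\dn a$.

By \cite[Section 4.2]{AW}, the copies of $Q_d$ in $2^{[N]}$ are exactly the families $\{X\cup\phi(X):X\subseteq I\}$, where $|I|=d$ and $\phi:2^I\to2^{[N]\setminus I}$ is inclusion preserving. We call the elements of $I$ \emph{private}.

We use the following theorem of Frankston, Kahn, Narayanan, and Park \cite[Theorem 1.6]{FKNP}, which builds on work of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}. There is a constant $K_0$ such that, for every $\kappa$-spread hypergraph on $[N]$, a uniformly random set of $(K_0\kappa^{-1}\log N)N$ vertices contains an edge with probability tending to $1$ as $N\to\infty$.

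\begin{proof}[Proof of Chain Lemma]
Define $a(X)$ and $b(X)$ recursively for $X\subseteq I$. Let $a(X)$ be the maximum of $b(X')$ over $X'\subsetneq X$, with $a(\emptyset)=0$. Let $b(X)$ be the least $i\ge a(X)$ such that $X\cup Y_i$ is blue, or $k+1$ if there is no such $i$. Then $b$ is monotone. If $b(I)\le k$, the sets $X\cup Y_{b(X)}$ form a blue copy of $Q_n$. Hence $b(I)=k+1$.

Choose $I=X^0\supsetneq X^1\supsetneq\dots\supsetneq\emptyset$ with $b(X^{p+1})=a(X^p)$. The intervals $[a(X^p),b(X^p))$ partition $\{0,\dots,k\}$. Put $X_i=X^p$ for $i$ in the $p$th interval.
\end{proof}

\begin{proof}[Proof of Overlap Lemma]
We use the standard passage to a spread link, as in \cite{ALWZ,KZ}. Let $K=6K_0$ and $\kappa=K\log N$. Let $J_1$ be a maximal set contained in at least a $(\kappa/2)^{-|J_1|}$ fraction of $\cA'$. Since $\cA$ is $\kappa$-spread, $2^{-\alpha}(\kappa/2)^{-|J_1|}\le\kappa^{-|J_1|}$, so $|J_1|\le\alpha$. By maximality, the hypergraph $\{A\setminus J_1:J_1\subseteq A\in\cA'\}$ is $(\kappa/2)$-spread. Define $J_2$ from $\cB'$ in the same way.

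Let $U$ be a uniformly random $\lfloor N/2\rfloor$-subset of $[N]$. By the theorem above, with positive probability $U$ contains some $A\setminus J_1$ with $A\in\cA'$ and its complement contains some $B\setminus J_2$ with $B\in\cB'$. Then $A\cap B\subseteq J_1\cup J_2$.
\end{proof}

\begin{proof}[Proof of Schedule Lemma]
Identify $[M]$, in order, with the leaves of the complete $b$-ary tree of depth $d$. Form a random binary subtree by starting at the root and selecting two random children of every selected non-leaf vertex. Let $O_1,\dots,O_z$ be the leaf sets of independent such subtrees. A given leaf lies in $2^dz/M\ge\sqrt n$ of them on average, so the first property holds with probability $1-o(1)$ by Chernoff's inequality.

Fix $\ell$ disjoint intervals that are all met by some binary subtree. Choose a leaf of this subtree in each interval, and let $H$ be the set of vertices with at least three chosen leaves below them. In the binary subtree, $|H|+1$ children of vertices of $H$ lie outside $H$, and each has at most two chosen leaves below it. So $|H|\ge\ell/2-1$.

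Every vertex of $H$ has a whole interval below it, so every subtree meeting all the intervals contains $H$. For a random subtree this has probability at most $(2/b)^{|H|-1}\le n^{-4}$. Thus the second property fails with probability at most $M^{2\ell}z^\ell n^{-4\ell}=o(1)$.
\end{proof}

\section{Ramsey numbers against a large Boolean lattice}\label{ramsey}

\begin{proof}[Proof of Theorem~\ref{main} (i)]
Let $h=h(P)$, $k=\lceil250hn\log\log n/\log n\rceil$, and $N=n+k$. The hypothesis gives $h\log\log n\le(\log n)/500$, so $N\le2n$. It also implies the hypothesis of Theorem~\ref{count}. Let $M=\lfloor N^{1/(20h)}\rfloor$. Then $M\ge2$ and $\log M\ge(\log N)/(40h)$.

Suppose that a coloring of $2^{[N]}$ has no red copy of $P$ and no blue copy of $Q_n$. Fix a $k$-set $Y\subseteq[N]$. Extend each $M$-chain in $2^Y$ to a maximal chain and apply the Chain Lemma. This gives a red $M$-chain whose trace on $Y$ is the given one. So there are at least $M^k$ red $M$-chains. By Theorem~\ref{count}, $M^k\le(\log N)^{3N}$, and therefore
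$$k\le120h\,\frac{N\log\log N}{\log N}\le240h\,\frac{n\log\log n}{\log n}.$$
This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
The upper bound follows from (i), since $2^m(m\log n)^{m+1}\le(\log n)^{3m}\le n^{1/500}$. For $m<2000$ the lower bound follows from \eqref{AWlower}.

For $m\ge2000$, let $k=|Y|$ be given by Theorem~\ref{blocker} and let $N=n+k$. As in \cite{AWfix}, we place one blocker for each $k$-subset of $[N]$ and separate the blockers by random sets. For each $k$-set $Y\subseteq[N]$, put each element of $[N]\setminus Y$ independently into $A_Y$, into $B_Y$, or into neither, with probabilities $\frac14,\frac14,\frac12$. For $Y\ne Y'$, the probability that $A_Y\cap B_{Y'}=\emptyset$ is at most $(15/16)^{n-k}$. Since $\binom Nk=e^{o(n)}$, there is an outcome in which all these intersections are nonempty and, for each $Y$, at least $n/4$ elements lie outside $Y\cup A_Y\cup B_Y$.

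For each $Y$, choose $Z$ among those elements and take the family $\cR$ of Theorem~\ref{blocker} on $Y\cup Z$. Color the sets $A_Y\cup S$, $S\in\cR$, red. Color all remaining sets blue.

Red sets belonging to $Y$ contain $A_Y$ and avoid $B_Y$. So red sets belonging to different $k$-sets are incomparable, and there is no red copy of $Q_m$. Now consider any copy $\{X\cup\phi(X):X\subseteq I\}$ of $Q_n$ and let $Y=[N]\setminus I$. Applying Theorem~\ref{blocker} to the map $X\mapsto\phi(A_Y\cup X)$ on $2^Z$ shows that this copy has a red member. Hence $R(Q_m,Q_n)>n+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (iii)]
Combine (i) with the dichotomy \eqref{AWlower}.
\end{proof}

\section{Chains in families without a copy of $P$}\label{counting}

In this section we prove Theorem~\ref{count}. We label each element of $[N]$, for a given chain, by how many ranks of $P$ can be built just below the place where that element enters the chain. We then show that few chains have the same labels. The labeling is modeled on the usual proof of the Erd\H{o}s--Szekeres theorem on monotone subsequences.

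Write $\Delta=\Delta(P)$. Given an $M$-chain, put $S_0=\emptyset$ and $S_M=[N]$, and identify the chain with the map $\tau:[N]\to[M]$ such that $S_t=S_t(\tau)=\{x:\tau(x)\le t\}$. Let $D_t(\tau)=\tau^{-1}(t)$. Set
$$f=8\Delta\lceil\log N\rceil,\qquad q=2|P|^2f^h,\qquad L_r=q\,(10hM^5)^r\quad(0\le r\le h).$$
The hypotheses give $h\le(\log N)/10$ and
\begin{equation}\label{size}
10M^5L_h\le M^{10h}|P|^2\big(\Delta(\log N)^3\big)^h\le N^{1/2}N^{3/10}\le N .
\end{equation}

\subsection{Frames and labels}

Let $I$ be a $q$-subset of $D_t(\tau)$. An \emph{$r$-frame} on $I$ in $\tau$ assigns a set $F(a,\xi)\in\cF$ to each $a\in P$ of rank at most $r$ and each map $\xi:\dn a\to I$, so that
\begin{enumerate}[label=(F\arabic*)]
\item $\xi(a)\in F(a,\xi)\subseteq S_t(\tau)$,
\item $F(b,\xi|_{\dn b})\subseteq F(a,\xi)$ whenever $b\le a$,
\item $|F(a,\xi)\cap D_t(\tau)|\le f^r$.
\end{enumerate}
Every such $I$ has the empty $0$-frame.

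\claim{1} There is no $h$-frame.

\medskip
Given an $h$-frame on $I$, choose $\xi:P\to I$ uniformly at random and put $F_a=F(a,\xi|_{\dn a})$. If $b\not\le a$, then $\xi(b)$ is independent of $F_a$. By (F3), it lies in $F_a$ with probability at most $f^h/q$. Since $|P|^2f^h<q$, there is a $\xi$ with $\xi(b)\notin F_a$ for all $b\not\le a$. By (F1) and (F2), $F_b\subseteq F_a$ then holds exactly when $b\le a$. This is a copy of $P$ in $\cF$, a contradiction.

\medskip
For each $M$-chain $\tau$ and each $t$, label the elements of $D_t(\tau)$ in rounds $r=0,\dots,h-1$. In round $r$, as long as there are $L_{r+1}$ unlabeled elements among which no $q$-set has an $(r+1)$-frame, choose such elements, call them a \emph{block}, and give them label $r$. After the last round, give label $h$ to the elements that remain. Then:
\begin{enumerate}[label=(L\arabic*)]
\item $D_t(\tau)$ has at most $N/L_{r+1}$ blocks of label $r$, and no $q$-subset of such a block has an $(r+1)$-frame in $\tau$.
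\item For $r<h$, any $L_r$ elements of $D_t(\tau)$ with label $r$ include a $q$-set with an $r$-frame in $\tau$.
\item Fewer than $L_h$ elements of $D_t(\tau)$ have label $h$.
\end{enumerate}
Here (L2) is trivial for $r=0$, and for $r\ge1$ it holds because these elements were unlabeled when round $r-1$ ended. Property (L3) follows from Claim 1.

Each chain thus determines a labeling $[N]\to\{0,\dots,h\}$. Let $\cT$ be the set of chains with one fixed labeling, and let $\kappa=K\log N$ with $K$ from the Overlap Lemma. We shall prove that
\begin{equation}\label{goal}
|\cT|\le(2e\kappa)^N .
\end{equation}
This implies Theorem~\ref{count}, because $(h+1)\cdot 2e\kappa\le(\log N)^3$.

\subsection{An extremal box}

A \emph{box} is a product $T=\prod_{x\in[N]}T_x$ of nonempty subsets of $[M]$. For a box $T$, let $V=\{x:|T_x|\ge2\}$ and, for $s<t$, let $W_{s,t}=\{x:s,t\in T_x\}$. Let $\rho$ be the number of pairs $s<t$ with $W_{s,t}\ne\emptyset$. Put $\Gamma=M^{N/M^3}$ and define the \emph{weight} of $T$ by
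$$w(T)=\Gamma^{\rho}\prod_{x\in V}\kappa\Big(1+\frac1M\Big)^{|T_x|}.$$
Since $\Gamma^\rho\le M^{N/(2M)}\le2^N$, every box has weight at most $(2e\kappa)^N$.

Suppose that \eqref{goal} fails, and choose $T$ maximizing $|\cT\cap T|/w(T)$. The full box shows that this maximum exceeds $1$, so $V\ne\emptyset$. From now on, probabilities refer to uniformly random members of $\cT\cap T$.

\claim{2} The following hold.
\begin{enumerate}[label=(B\arabic*)]
\item $\Pr(J\subseteq D_u(\tau))\le\kappa^{-|J|}$ for all $J\subseteq V$ and $u\in[M]$.
\item $\Pr(\tau(x)=u)\ge1/(M+1)$ for all $x\in V$ and $u\in T_x$.
\item Every nonempty $W_{s,t}$ has at least $N/M^3$ elements.
\end{enumerate}

By maximality, a sub-box whose weight is smaller by a factor $\gamma$ has probability at most $1/\gamma$. For (B1), we may assume that $u\in T_x$ for all $x\in J$. Replacing these $T_x$ by $\{u\}$ divides the weight by at least $\kappa^{|J|}$. For (B2), deleting $u$ from $T_x$ divides the weight by at least $1+1/M$. For (B3), fix $\tau$ on $W_{s,t}$ to its most likely value. The resulting sub-box has probability at least $M^{-|W_{s,t}|}$, and its weight is smaller by a factor of at least $\Gamma$. This proves Claim 2.

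\medskip
Let $s$ be the least number belonging to some $T_x$ with $x\in V$. Let $t$ be the largest number belonging to some $T_x$ that contains $s$. Then $s<t$, and $W=W_{s,t}$ is a nonempty subset of $V$. Put
$$A(\tau)=D_s(\tau)\cap W,\qquad B(\tau)=D_t(\tau)\cap W .$$
By the choice of $s$ and $t$, any two chains $\tau,\sigma\in\cT\cap T$ satisfy
\begin{equation}\label{nest}
S_{s-1}(\tau)=S_{s-1}(\sigma),\qquad S_s(\tau)\subseteq S_t(\sigma),\qquad S_s(\tau)\cap D_t(\sigma)=A(\tau)\cap B(\sigma).
\end{equation}
By (B1), the hypergraphs formed by the sets $A(\tau)$ and by the sets $B(\tau)$ are $\kappa$-spread.

\subsection{Extending a frame}

\claim{3} There are $\tau,\sigma\in\cT\cap T$ such that $|A(\tau)\cap B(\sigma)|\ge N/(5M^5)$ and the following holds. For every nonempty $G\subseteq D_s(\tau)$ there is $\tau_G\in\cT\cap T$ with
$$G\subseteq D_s(\tau_G)\qquad\text{and}\qquad|A(\tau_G)\cap B(\sigma)|\le4|G|\log N .$$

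Choose $\tau$ and $\sigma$ independently. Call a nonempty set $G$ \emph{popular} if $\Pr(G\subseteq D_s(\tau))\ge N^{-2|G|}$. Since $\sum_{G\ne\emptyset}N^{-2|G|}\le2/N$, with probability at least $1-2/N$ all nonempty subsets of $D_s(\tau)$ are popular.

Fix a popular $G$, and consider the chains $\sigma$ for which no suitable $\tau_G$ exists. They have probability less than $N^{-2|G|}$. Otherwise the Overlap Lemma with $\alpha=2|G|\log N$, applied to these chains and to the chains $\tau'$ with $G\subseteq D_s(\tau')$, would give a contradiction. So with probability at least $1-2/N$, a suitable $\tau_G$ exists for every popular $G$.

Finally, $|A(\tau)\cap B(\sigma)|$ is at most $|W|$ and, by (B2), has mean at least $|W|/(M+1)^2$. So with probability at least $\frac1{2(M+1)^2}>\frac4N$ it is at least $\frac{|W|}{2(M+1)^2}$. By (B3), this is at least $N/(5M^5)$. All three events can therefore occur together, which proves Claim 3.

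\begin{proof}[Proof of Theorem~\ref{count}]
Take $\tau$ and $\sigma$ from Claim 3. For some $r<h$, a block of $D_t(\sigma)$ with label $r$ contains at least $L_r$ elements of $A(\tau)$. Indeed, otherwise (L1), (L3), and \eqref{size} would give
$$|A(\tau)\cap B(\sigma)|<L_h+\sum_{r<h}\frac{NL_r}{L_{r+1}}=L_h+\frac N{10M^5}\le\frac N{5M^5}.$$
The chains $\tau$ and $\sigma$ have the same labeling. So by (L2), these elements include a $q$-set $I\subseteq D_s(\tau)$ with an $r$-frame $F$ in $\tau$. We extend $F$ to an $(r+1)$-frame on $I$ in $\sigma$.

Every set of the frame lies in $S_s(\tau)$. By \eqref{nest}, it lies in $S_t(\sigma)$ and meets $D_t(\sigma)$ only inside $D_s(\tau)$. So the existing sets satisfy (F1)--(F3) in $\sigma$.

Now let $a$ have rank $r+1$ and let $\xi:\dn a\to I$. Put
$$G=\{\xi(a)\}\cup\bigcup_{b\text{ covered by }a}\big(F(b,\xi|_{\dn b})\cap D_s(\tau)\big).$$
Then $\emptyset\ne G\subseteq D_s(\tau)$ and $|G|\le2\Delta f^r$. Define $F(a,\xi)=S_s(\tau_G)$, which belongs to $\cF$ because $s<M$. By \eqref{nest}, this set contains $S_{s-1}(\tau)\cup G$ and lies in $S_t(\sigma)$, so (F1) and (F2) hold. Moreover,
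$$|F(a,\xi)\cap D_t(\sigma)|=|A(\tau_G)\cap B(\sigma)|\le8\Delta f^r\log N\le f^{r+1},$$
which is (F3).

Thus $I$ has an $(r+1)$-frame in $\sigma$, although it lies in a block of label $r$. This contradicts (L1) and proves \eqref{goal}.
\end{proof}

\section{Blockers without a copy of $Q_m$}\label{blockers}

In this section we prove Theorem~\ref{blocker}. The family $\cR$ consists of the states of a process that receives the elements of $Y$ one at a time. It marks elements of $Z$, called \emph{cells}, to record when each element arrived. The records stop a copy of $Q_m$ from having many private elements in $Y$. In the shrubs of \cite{AWfix}, the whole history is kept. We save cells by keeping fine information only briefly and then reusing the cells, as in the write-once memories of Rivest and Shamir \cite{RS}. The Schedule Lemma stops this reuse from creating many private elements in $Z$. The configurations it excludes are a form of the formations of Klazar \cite{Klazar}.

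\subsection{The process}

Let $J\ge2$ be the largest integer with $500J^2D\le m$, where $D=4^{J-2}$. Then $J\le\log m$ and $D=\Omega(m/(\log m)^2)$. Put
$$\beta=\Big\lfloor\frac{\log n}{5D}\Big\rfloor,\qquad b=2^\beta,\qquad \ell=100D .$$
We have $\beta\ge(\log n)/(10D)\ge\log\log n$, so $b\ge\log n$ and $(b/2)^{\ell/2-2}\ge n^4$.

Let $d_0=0$, let $d_j=4^{j-1}$ for $1\le j<J$, and put $M_j=b^{d_j}\le n^{1/5}$ for $j<J$. Let $k=M_J$ be the largest multiple of $M_{J-1}$ not exceeding $n/(K_1J\beta)$, where $K_1$ is a large absolute constant. Let $|Y|=k$. This is in the range stated in Theorem~\ref{blocker}. For every $j<J$ we have
$$M_{j+1}/M_j\ge b\qquad\text{and}\qquad\log M_{j+1}\le10\beta(d_j+1).$$

The process has steps $1,\dots,k$. Split them into $M_j$ equal intervals, called \emph{$j$-stages}. There is one $0$-stage, and the $J$-stages are the single steps. The set $Z$ consists of registers $Z_0,\dots,Z_{J-1}$ and a tape.

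\medskip\noindent{\it Registers.}
The register $Z_j$ has $z=10^5\beta k$ cells. Assign to each of them a set of $2^{d_j}$ $j$-stages by the Schedule Lemma. Put
$$g_j=400\cdot2^{d_j}+1,\qquad s_j=80\beta k/M_j .$$
For each $j$-stage choose $g_js_j$ of the cells assigned to it, and call them \emph{open} in that stage. Split them into $s_j$ \emph{slots} of size $g_j$, and number the cells of each slot by the residues modulo $g_j$.

A slot is \emph{light} if at most $g_j/4$ of its cells are marked at the start of its stage. To \emph{write} a residue in a light slot, we mark two of its unmarked cells so that the sum of all its marked cells equals that residue. As $g_j$ is odd, the cells with a prescribed sum form $(g_j-1)/2$ disjoint pairs. So there are at least $g_j/5$ pairwise disjoint ways to write any residue.

\medskip\noindent{\it Tape.}
The tape has two cells for each bit position. We write bits from left to right by marking one of the two cells. The bits encode a sequence of entries in a prefix-free code, and each entry names the register and stage it concerns. At the start of the $j$-stage $v$ we make an entry listing
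\begin{itemize}
\item the light slots,
\item the number of marked cells in each slot, modulo $3$,
\item the total number of marked open cells,
\item for each $v'\ge v$, the number of marked cells of $Z_j$ that are open in none of the stages $v,\dots,v'$.
\end{itemize}

\noindent{\it Records.}
For each $j<J$, fix a partition of $Y$ into $k/M_{j+1}$ \emph{buckets} of size $M_{j+1}$. If fewer than $s_j/2$ slots are light at the start of a $j$-stage, the process aborts. Otherwise, arrange the first $s_j/2$ light slots in a fixed way into $2k/M_{j+1}$ \emph{chunks}. Each chunk has $M_{j+1}/M_j$ \emph{places}, and each place has $20\beta$ slots.

At each step, a new element $y\in Y$ arrives and the following is done for every $j<J$. Take a free place in a chunk that has been allocated, in the current $j$-stage, to the bucket of $y$. If there is none, allocate the next chunk to this bucket and note the chunk and the bucket on the tape. In the slots of the place, write a fixed encoding of the position of $y$ in its bucket and of the current $(j+1)$-stage. This is the \emph{record} of $y$.

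The record fits, because $M_{j+1}^2\le g_j^{20\beta}$. The chunks suffice, because at most $k/M_{j+1}$ of them become full and each bucket has at most one that is partly filled. The tape uses $O(\beta k+M_j^2\log n)=O(\beta k)$ bits for the stage entries of each register, and $O(k(\log n)/b)=O(k)$ bits for its allocations. Hence $|Z|=O(J\beta k)\le n/4$ if $K_1$ is large enough.

\medskip
A \emph{state} is the set of arrived elements and marked cells after some number $u\ge0$ of completed steps of some run. Let $\cR$ be the family of all states. A state $S$ has $u=|S\cap Y|$, and for $u\ge1$ we say that $S$ is in the stages containing step $u$. Fix one run for each state.

\subsection{The states meet every monotone map}

Let $\phi:2^Z\to2^Y$ be inclusion preserving. We run the process so that the current state $X\cup Y'$, with $X\subseteq Z$ and $Y'\subseteq Y$, always satisfies $Y'\subseteq\phi(X)$. If equality holds, we are done. Otherwise we let an element of $\phi(X)\setminus Y'$ arrive next, and choose the pair for each write uniformly at random. Equality is reached after at most $k$ steps, unless the process aborts.

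Let $\Pi$ be the set of open cells of a $j$-stage, and let $\eta$ be the number of them marked before this stage. Each write marks a given cell of its slot with conditional probability at most $5/g_j$, and each cell is open at most $2^{d_j}$ times. So $\eta$ is a sum of increments in $\{0,1,2\}$ whose conditional expectations total at most $|\Pi|/80$. Using $2^{x/2}\le1+x/2$ on $[0,2]$, we get $\mathbb{E}\,2^{\eta/2}\le e^{|\Pi|/160}$. Hence
$$\Pr(\eta\ge|\Pi|/8)\le e^{-|\Pi|/30}.$$
If $\eta<|\Pi|/8$, then at least half of the slots are light. Since $|\Pi|\ge\sqrt n$ and there are fewer than $n$ stages with $j<J$, the process avoids aborting with positive probability. So some set $X\cup\phi(X)$ belongs to $\cR$.

\subsection{The states contain no copy of $Q_m$}

Let $S\subseteq S'$ be nonempty states. The tape of $S$ is an initial segment of the tape of $S'$, so every tape entry of $S$ is also an entry of $S'$.

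\claim{4} If $S$ and $S'$ are in the $j$-stages $v\le v'$, then every cell of $Z_j\cap(S'\setminus S)$ is open in one of the stages $v,\dots,v'$.

\medskip
Consider the cells of $Z_j$ that are open in none of these stages. By the tape, the two runs have marked equally many of them at the start of stage $v$, and neither run marks any afterwards. Since $S\subseteq S'$, the two states agree on these cells.

\claim{5} Suppose that $S$ and $S'$ are in the same $j$-stage, $j<J$, and let $v$ be the $(j+1)$-stage of $S$.
\begin{enumerate}[label=(\alph*)]
\item If $S$ and $S'$ differ on a slot of this $j$-stage, then the slot is written in $S'$ and not in $S$. Every record of $S$ in this $j$-stage is a record of $S'$ in the same place.
\item The same elements of $Y$ arrive before stage $v$ in both runs.
\item In the run of $S'$, the elements of $S\cap Y$ arrive no later than stage $v$, and the elements of $(S'\setminus S)\cap Y$ arrive no earlier than stage $v$.
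\end{enumerate}

For a slot, let $a,a'$ be the numbers of its cells marked at the start of the $j$-stage in the two runs. Let $e,e'\in\{0,2\}$ be the numbers marked since then. From $a+e\le a'+e'$ we get $a'-a\ge-2$. The tape gives $a'\equiv a\pmod3$, so $a'\ge a$. The tape also shows that the totals over all slots agree, so $a'=a$ for every slot. Thus $e\le e'$, and the two states agree on the slot when $e=e'$. By the tape, the chunks are arranged in the same way, and those allocated in $S$ go to the same buckets in $S'$. This proves (a).

We prove (b) by induction on $j$. The same elements arrive before the common $j$-stage: this is trivial for $j=0$, and it is (b) for $j-1$ otherwise. Within the common $j$-stage, (a) shows that each element arriving in the run of $S$ arrives in the same $(j+1)$-stage in the run of $S'$. A completed $(j+1)$-stage has the same number of arrivals in both runs, so (b) follows. Part (c) follows from (a) and (b).

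\medskip
A \emph{$d$-cube} is an inclusion preserving map $X\mapsto S_X$ from $2^{[d]}$ to the nonempty states, together with private elements $z_1,\dots,z_d$ such that $z_i\in S_X$ exactly when $i\in X$. Fixing the membership of some indices in $X$ gives a smaller cube.

\claim{6} A $d$-cube with all private elements in $Y$ has $d\le2J$.

\medskip
Suppose that $d\ge3$ and that all states of the cube are in one $j$-stage, $j<J$. Let $v(X)$ be the $(j+1)$-stage of $S_X$. Let $v_i$ be the $(j+1)$-stage in which $z_i$ arrives in the run of $S_{[d]}$. By Claim 5(c), $v_i\le v(X)\le v_{i'}$ whenever $i\in X$ and $i'\notin X$. So all $v_i$ are equal, and all $S_X$ with $\emptyset\ne X\ne[d]$ are in one $(j+1)$-stage. These states include a $(d-2)$-cube.

Starting with $d=2J+1$ and $j=0$, we reach a $1$-cube inside a single step. Its two states are nested and have equally many elements of $Y$, yet they differ on $Y$. This is impossible.

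\claim{7} A $d$-cube with all private elements in $Z_j$ and all states in one $j$-stage has $d\le2J$.

\medskip
Apply Claims 4 and 5(a) to the pairs $S_X\subseteq S_{X\cup\{i\}}$. They show that $z_i$ lies in a slot of this stage, and that this slot is written in $S_X$ exactly when $i\in X$. Let $y_i$ be the element whose record occupies this slot in $S_{[d]}$.

If $i\in X$, then $S_X$ has the same record there, so $y_i\in S_X$. Conversely, let $y_i\in S_X$. By Claim 5(b), $y_i$ arrives during the common $j$-stage in the run of $S_X$. By Claim 5(a), its record is in the same place as in $S_{[d]}$, so $i\in X$. Thus $y_1,\dots,y_d$ are also private elements of the cube, and Claim 6 applies.

\claim{8} A $d$-cube with all private elements in $Z_j$ has $d<\ell(2J+3)$.

\medskip
Suppose that $d=\ell(2J+3)$, and let $v(X)$ now denote the $j$-stage of $S_X$. Start with $X=\emptyset$ and repeat the following $\ell$ times. Choose $i\notin X$ maximizing $v(X\cup\{i\})$. By Claim 4, every $z_{i'}$ with $i'\notin X$ is open somewhere in the interval $[v(X),v(X\cup\{i\})]$. Add $i$ and $2J+1$ further indices to $X$. By Claim 7, the new value of $v(X)$ lies beyond this interval.

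We obtain $\ell$ pairwise disjoint intervals, and $\ell$ indices are never added to $X$. The corresponding cells are open in each of the intervals. This contradicts the Schedule Lemma.

\begin{proof}[Proof of Theorem~\ref{blocker}]
It remains to exclude a copy of $Q_m$ in $\cR$. Such a copy contains an $(m-1)$-cube. The tapes of its states are initial segments of the tape of its top state, so they are nested. Hence at most one private element lies on the tape. By Claims 6 and 8,
$$m-1\le1+2J+J\ell(2J+3)<400J^2D,$$
which contradicts $m\ge500J^2D$.
\end{proof}

\section{Conclusions}

For every fixed poset $P$, the excess $R(P,Q_n)-n$ is either bounded or lies between constant multiples of $n/\log n$ and $n\log\log n/\log n$. For $P=Q_m$ and $m\le c\log n/\log\log n$, it is $mn/\log n$ up to powers of $\log\log n$.

We have not removed the factor $\log\log n$. For fixed $P$, it comes only from the spread $K\log N$ required in the Overlap Lemma. If the bound in Theorem~\ref{count} can be improved to $C_P^N$, then the proof of Theorem~\ref{main}~(i) gives $R(P,Q_n)=n+O(n/\log n)$, which would be tight by \eqref{AWlower}.

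Our upper bound does not reach the diagonal case. The parameters $f^r$ and $L_r$ grow by a factor of at least $\log N$ with each rank, so frames can be built only up to height of order $\log N/\log\log N$. It would be interesting to know how large $m$ can be while $R(Q_m,Q_n)$ stays linear in $n$.

\end{document}
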